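\documentclass[aps,pre,onecolumn,amssymb,amsmath]{revtex4-1}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\runin}[1]{\medskip\emph{#1}\rule[0.5mm]{0.03\columnwidth}{1pt}}
\begin{document}

\title{Gaussian and Cauchy work distributions under continuous quantum histories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the work distribution of a dragged quantum oscillator whose power is monitored by strong measurements. The position is measured projectively in bins of width $\epsilon$, at the times of a Poisson process of rate $\gamma$, and both $\epsilon$ and $1/\gamma$ tend to zero. We prove, in real time, that the limit is governed by the single rate $\kappa=(\hbar/m)^{3/2}\gamma^{-1/2}\epsilon^{-3}$. The Gaussian that Li and Wang obtained by a Wick rotation is the limit if and only if $\kappa\to0$. Otherwise the particle leaves its first bin at a random time with an explicit law, and afterwards the work accumulates as a Cauchy variable on the scale $\gamma/\epsilon$. For $\kappa\to\infty$ the whole distribution is Cauchy. Unless $\kappa\to0$, the exponential average in the Jarzynski equality diverges at every temperature. The limit laws hold for every initial state and in the presence of any additional Lipschitz potential.
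\end{abstract}

\maketitle

The Jarzynski equality (JE) \cite{Jarzynski},
\begin{equation}
\langle e^{-\beta W}\rangle=e^{-\beta\Delta F},\label{JE}
\end{equation}
relates the work $W$ done on a system that starts in equilibrium to a free-energy difference. In classical pulling experiments $W$ is found by integrating the supplied power \cite{Hummer}. For a quantum system Eq.~\eqref{JE} holds when $W$ is the difference of two energy measurements \cite{Talkner}. The closer analog of the classical procedure is to measure the power operator $\partial\hat H/\partial t$ repeatedly and add up the results.

For the dragged oscillator, whose power is linear in the position, this procedure has led to two conflicting predictions. Chernyak and Mukamel \cite{Chernyak} considered a few projective measurements with a finite error bar and found a work distribution with algebraic tails. Li and Wang \cite{LiWang} considered continuous histories of infinitely precise measurements. They gave a meaning to the resulting integrals by a Wick rotation and found a Gaussian, which violates the JE but satisfies it at high temperature. Venkatesh, Watanabe and Talkner \cite{Venkatesh} later treated power operators with a fixed discrete spectrum. There the Zeno effect \cite{Misra} freezes the record, and the resulting formula has the same structure as that of Li and Wang.

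A continuous spectrum requires two limits, fine resolution and high rate. If the rate is sent to infinity first, the particle is confined to its bin by Dirichlet walls \cite{Facchi01}, and it is known that the order of such limits matters \cite{Facchi04}. Reflection and leakage at a finite rate have been studied for a single monitored region, mostly through complex absorbing potentials \cite{Allcock,Schulman,Halliwell,Mackrory}. Those analyses do not follow the particle through the many bins that it visits after it has leaked out. To our knowledge the joint limit of the work distribution has not been found.

In this work we find that limit, for measurements made at Poisson-distributed times. The main difficulty is the escaped particle. We must show that it is not trapped again and that it samples the bin edges uniformly, although the Zeno effect acts at every edge. It then obeys a master equation of the L\'evy type, known from models of random environments \cite{Kusnezov}. We use the perturbed test function method \cite{Evans} with an explicit corrector, and control the remainder by a convexity inequality of Ricard and Xu \cite{RicardXu}. We first set up the scheme and a general bound on coherences between bins. We then state and prove the limit laws, and finally discuss their consequences for the JE.

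\runin{Theory}Let the power operator be a function $a_t(\hat x)$ of the position, and put $\hbar=1$. Divide the line into bins $I_n=[n\epsilon,(n+1)\epsilon)$ with centers $x_n$ and projectors $P_n$. We write $\bar x$ for the center of the bin containing $x$, and define
\[
\cP\rho=\sum_nP_n\rho P_n,\qquad \cQ=1-\cP .
\]
An operator $r$ with $\cP r=0$ will be called off-diagonal.

The measurement $\{P_n\}$ is made at $t=0$ and then at the times $t_j$ of a Poisson process of rate $\gamma$. A history with outcomes $n_j$ is assigned the work
\begin{equation}
W=\frac1\gamma\sum_{0<t_j\le\tau}a_{t_j}(x_{n_j}).
\end{equation}
This is the sum used in Refs.~\cite{LiWang,Venkatesh}, with $1/\gamma$ as the mean time step. Let $\rho_t$ be the sum over histories of the unnormalized conditional states, each weighted by $e^{iyW}$ with the work recorded up to time $t$. Then $\langle e^{iyW}\rangle=\Tr\rho_\tau$, and
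\begin{equation}
\partial_t\rho=\cG_t\rho\equiv-i[\hat H(t),\rho]+\gamma\big(e^{iya_t(\bar x)/\gamma}\,\cP\rho-\rho\big),
\qquad\rho_0=\cP\rho^{ini}.\label{master}
\end{equation}
This evolution contracts every Schatten norm $\|\cdot\|_\theta$. We also need it with a source term, $\partial_t\rho=\cG_t\rho+\sigma_t$, and we set $\mathcal N=\|\rho_0\|_1+\int_0^\tau\|\sigma_t\|_1\dd t$.

Theorem 1 of Ref.~\cite{RicardXu} holds for any trace-preserving conditional expectation. Applied to $\cP$, it states that for $1<\theta\le2$ and every $\rho$, Hermitian or not,
\begin{equation}
\|\rho\|_\theta^2\ge\|\cP\rho\|_\theta^2+(\theta-1)\|\cQ\rho\|_\theta^2.\label{RX}
\end{equation}
Take $\sigma=0$ first. Conditioning on the time of the last measurement and using convexity gives
\[
\|\rho_t\|_\theta^2\le E(t)\equiv e^{-\gamma t}\|\rho_0\|_\theta^2+\int_0^t\gamma e^{-\gamma(t-t')}\|\cP\rho_{t'}\|_\theta^2\,\dd t'.
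\]
By Eq.~\eqref{RX}, $\dot E=\gamma(\|\cP\rho_t\|_\theta^2-E)\le-\gamma(\theta-1)\|\cQ\rho_t\|_\theta^2$. We integrate this inequality and include the source by Duhamel's formula and Minkowski's inequality. The result is
\begin{equation}
\gamma\int_0^\tau\|\cQ\rho_t\|_\theta^2\,\dd t\le\frac{\mathcal N^2}{\theta-1}.\label{diss}
\end{equation}

Write $\langle r,\rho\rangle=\iint r(x,x')\rho(x,x')\,\dd x\,\dd x'$, and put
\[
R=\gamma/\epsilon,\qquad\Lambda=\ln R .
\]
Suppose that $r_t$ is off-diagonal, that $\|r_t\|_\infty\le B$ with $B\ge1$, and that $\|r_t\|_2$ is bounded by a fixed power of $R$. Interpolation gives $\|r_t\|_\Lambda\le CB$. H\"older's inequality and Eq.~\eqref{diss} with $\theta=\Lambda/(\Lambda-1)$ then yield
\begin{equation}
\Big|\int_0^\tau\langle r_t,\rho_t\rangle\,\dd t\Big|\le C\mathcal NB\sqrt{\Lambda/\gamma}.\label{offdiag}
\end{equation}

\runin{Application and justification}In units $\hbar=m=\omega=1$ we consider
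\begin{equation}
\hat H(t)=\tfrac12\hat p^2+\tfrac12(\hat x-\lambda_t)^2+V(\hat x),\qquad a_t(x)=\dot\lambda_t(\lambda_t-x),
\end{equation}
where $V$ is Lipschitz. The model of Ref.~\cite{LiWang} is $V=0$. The protocol $\lambda$ is continuously differentiable with $\lambda_0=0$. The time $\tau$ marks the end of the drive, meaning that $\lambda$ is not constant on any interval $[t,\tau]$ with $t<\tau$. The state $\rho^{ini}$ is any fixed density matrix, and $\varrho(x)$ is its position density. Define
\begin{gather}
\kappa=\gamma^{-1/2}\epsilon^{-3},\qquad
S(z)=\frac8{\pi^2}\sum_{j=1,3,5,\dots}\frac{e^{-2\pi^2j^2z}}{j^2},\\
G_t=\int_t^\tau\dot\lambda_{t'}\sin(t'-t)\,\dd t',\qquad
A_t=\exp\Big(-|y|\int_t^\tau|G_{t'}|\,\dd t'\Big).
\end{gather}

\medskip\noindent\textbf{Theorem.} \emph{Let $\epsilon\to0$ and $\gamma\to\infty$, with $\gamma^{-1}\ln(1/\epsilon)\to0$ and $\kappa\to\kappa_*\in[0,\infty]$. Then, for every continuous $f$ that vanishes at infinity and every real $y$,}
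\begin{align}
\langle f(W)\rangle&\to S(\kappa_*\tau)\int f\big(\tfrac12\lambda_\tau^2-\lambda_\tau x\big)\varrho(x)\,\dd x,\label{resA}\\
\langle e^{iyW/R}\rangle&\to A_0+\int_0^\tau\dot A_t\,S(\kappa_*t)\,\dd t.\label{resB}
\end{align}

Here $S(0)=1$ and $S(\infty)=0$. The logarithmic condition excludes only exponentially fine bins. To interpret Eq.~\eqref{resB}, let $T$ be a random time with $\Pr(T>t)=S(\kappa_*t)$. The right-hand side is the mean of $A_{\min(T,\tau)}$. Thus, given $T<\tau$, the limit of $W/R$ is a centered Cauchy variable of half-width $\int_T^\tau|G_t|\dd t$. This width is positive because $\ddot G+G=\dot\lambda$. The limit law therefore has an atom at zero of mass exactly $S(\kappa_*\tau)$, and Eq.~\eqref{resA} resolves that atom.

For the proof we write kernels in the variables $X=(x+x')/2$ and $s=x-x'$. Let $g=1$ when $x$ and $x'$ lie in different bins, and $g=0$ otherwise. Then
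\begin{equation}
\cG_t=\mathcal L-i\Omega_t-\gamma g+(1-g)\,\gamma\big(e^{iya_t(\bar X)/\gamma}-1\big),\qquad
\mathcal L=i\partial_X\partial_s-iXs,\label{kernel}
\end{equation}
where $\Omega_t=V(x)-V(x')-\lambda_ts$ obeys $|\Omega_t|\le C|s|$. The operator $\cG_t$ is symmetric under $\langle\cdot,\cdot\rangle$. We call its last term the counting term.

For $|s|\le\epsilon$ the mean of $g$ over $X$ is $|s|/\epsilon$. Replacing $\gamma g$ by its mean $R|s|$ would give an oscillator driven by Cauchy noise. Steps 1 to 3 compute the error of this replacement. Steps 4 and 5 treat the regime in which the error is not small.

Except in Step 4, $\cG_t$ is taken with $y/R$ in place of $y$. We use the norm $\|r\|_*=\int\sup_X|r(X,s)|\,\dd s$, which dominates $\|r\|_\infty$ by Schur's test. Constants may depend on the model, on $y$, and on three cutoffs $M,N,K$ that are removed after the limit. The constant in $O(1/M)$ does not depend on $M$. We fix a smooth function $h$ with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

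\medskip\noindent\emph{Step 1: a test operator.} Define
\begin{equation}
\Phi_t(X,s)=A_t\int\frac{\dd p}{2\pi}\,e^{-ips}\,e^{iy(\dot G_tX-G_tp)/R}\,h\Big(\frac{X^2+p^2}{M^2R^2}\Big).
\end{equation}
This kernel vanishes for $|X|>MR$, and for every $\nu$
\begin{equation}
|\Phi|+|\partial_t\Phi|+R|\partial_X\Phi|\le C_\nu R\,(1+R|s|)^{-\nu}.\label{Phibound}
\end{equation}
On the Weyl symbol, $\mathcal L$ acts as $p\,\partial_X-X\partial_p$, which annihilates the cutoff. Using $\ddot G+G=\dot\lambda$ we get
\[
(\partial_t+\mathcal L)\Phi=\big(|yG_t|+iy\dot\lambda_tX/R\big)\Phi .
\]
Moreover, $|\Phi|$ is at most $MR$ times a fixed rapidly decreasing function of $M(Rs+yG_t)$. Hence $\|(|yG_t|-R|s|)\Phi\|_*=O(1/M)$. On the support of $\Phi$ the counting term equals $(1-g)[-iy\dot\lambda_tX/R+o(1)]$. Therefore
\begin{equation}
(\partial_t+\cG_t)\Phi=-\gamma\Big(g-\frac{|s|}\epsilon\Big)\Phi+iy\dot\lambda_t\frac XR\,g\Phi+O(1/M)+o(1)\label{defect}
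\end{equation}
in the norm $\|\cdot\|_*$.

Put $\ell=\min(\epsilon,\gamma^{-1/2})$. Since $R\ell\ge\sqrt\gamma$, Eq.~\eqref{Phibound} shows that the part of the first term with $|s|>\ell$ is $o(1)$. The part with $|s|\le\ell$ is large and must be removed by a corrector.

\medskip\noindent\emph{Step 2: the problem in one bin.} Let $s\ge0$ and $X\in I_n$, with $|x_n|\le2MR$. Let $z$ be the distance from $X$ to the end of $I_n$ that is farther from the origin. With $c=2|x_n|$ and $\zeta=s\sqrt{cz}$, define
\begin{equation}
u(X,s)=\mathrm{sgn}(x_n)\Big[\frac{2z}\epsilon\,\frac{J_1(\zeta)}\zeta-\frac12J_0(\zeta)\Big].
\end{equation}
The power series of the Bessel functions show that each term satisfies $\partial_z\partial_su=-\tfrac12cs\,u$. Since $\partial_X=-\mathrm{sgn}(x_n)\partial_z$,
\begin{equation}
\partial_X\partial_su=x_ns\,u,\qquad u(X,0)=(x_n-X)/\epsilon.\label{cell}
\end{equation}
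The points $x,x'$ both lie in $I_n$ when $s<2\min(z,\epsilon-z)$. We cut $u$ off just outside this region:
\[
v=h\Big(\frac{s-2z}\ell\Big)\,h\Big(\frac{s-2(\epsilon-z)}\ell\Big)\,u .
\]

On the support of $v$ we claim that
\begin{equation}
|u|+\ell|\partial_su|+\ell|\partial_Xu|\le CD_n(s),\qquad D_n(s)=(1+|x_n||s|^3)^{-1/4}.\label{ubound}
\end{equation}
We use $c\epsilon\le C\gamma\le C\ell^{-2}$, together with the bound $C(1+\zeta)^{-1/2}$ on $J_0$, $J_1$, $J_1/\zeta$ and $J_2/\zeta$. An $s$ derivative costs a factor $\sqrt{cz}\le C/\ell$. The other derivative is
\[
\partial_zu=\mathrm{sgn}(x_n)\Big[\frac{J_0}{\epsilon}+\frac{cs^2}{4}\frac{J_1}{\zeta}\Big].
\]
If $s\le3z$, then $cs^2/\zeta\le3\sqrt{cz}\le C/\ell$. If $s>3z$, the support condition $s\le2z+\ell$ forces $s<3\ell$, and so $cs^2\le C/\epsilon\le C/\ell$. This proves the claim with $(1+\zeta)^{-1/2}$ in place of $D_n$. Finally, either $s\ge3\ell$ and $\zeta^2\ge cs^3/3$, or $s<3\ell$ and $cs^3\le C$. In both cases $(1+\zeta)^{-1/2}\le CD_n(s)$, which gives Eq.~\eqref{ubound}.

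Now regard $v$ as a function of $X$ across all these bins. For $s>0$,
\begin{equation}
(\partial_X\partial_s-\bar Xs)\,v=b(X,s)+\sum_n\delta(X-n\epsilon)\,\iota_n(s).\label{veq}
\end{equation}
The layer term $b$ comes from derivatives of the cutoffs, and $|b|\le C\ell^{-2}D_n$ for $X\in I_n$. The edge terms come from the jumps of $\partial_sv$. They satisfy $|\iota_n|\le C/\ell$ and vanish for $s>\ell$. Both kinds of term are supported where $x$ and $x'$ lie in different bins.

\medskip\noindent\emph{Step 3: the corrector.} For $0<s'\le\ell$ put
\[
\Xi_{s'}(X,s)=\mathbf 1_{s>s'}\int_{-s'/2}^{s'/2}v(X+\xi,s-s')\,\dd\xi,\qquad
\Xi_{-s'}(X,s)=-\Xi_{s'}(X,-s),
\]
and define
\begin{equation}
\phi_t(X,s)=-i\gamma\int_{-\ell}^{\ell}\Phi_t(X,s')\,\Xi_{s'}(X,s)\,\dd s'.
\end{equation}
The shift $(X,s)\to(X+\xi,s-s')$ moves $x$ and $x'$ toward each other, each by at most $s'$. If an edge separates the shifted points, it also separates the original ones. The terms on the right of Eq.~\eqref{veq} therefore stay off-diagonal after the shift.

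We have $|\Xi_{s'}|\le C|s'|$, with support in $|s|\le3\epsilon$. By Eq.~\eqref{Phibound}, $\gamma\int|\Phi||s'|\,\dd s'\le C\epsilon$. Hence $\|\phi\|_*\le C\epsilon^2$. The terms of $(\partial_t+\cG_t)\phi$ fall into four groups, which we describe for $s'>0$; the case $s'<0$ is their mirror image.

(i) By Eq.~\eqref{cell}, $\partial_Xv(X,0)=\sum_n\delta(X-n\epsilon)-1/\epsilon$. Differentiating the step function in $\Xi_{s'}$ thus contributes $\delta(s-s')[g(X,s')-s'/\epsilon]$ to $\partial_X\partial_s\Xi_{s'}$. In $\mathcal L\phi$ this gives $\gamma(g-|s|/\epsilon)\Phi$ for $|s|\le\ell$, which cancels the large term of Eq.~\eqref{defect}.

(ii) Several terms are $O(\epsilon^2)$ in $\|\cdot\|_*$. This holds for $\partial_t\phi$, for $\Omega_t\phi$, and for the counting term, whose multiplier is bounded on the support of $\phi$. It holds for the term in which $\partial_X$ falls on $\Phi$, whose norm is at most $C\gamma R^{-2}\epsilon/\ell$. It also holds for the mismatch between $Xs$ in $\mathcal L$ and $x_n(s-s')$ in Eq.~\eqref{veq}, since these differ by at most $C(\epsilon^2+Rs')$.

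(iii) The edge terms give an off-diagonal kernel supported in $|s|\le2\ell$ and bounded by
\[
C\gamma\ell^{-1}\big[1+R\,\mathrm{dist}(X,\epsilon\mathbb Z)\big]^{-2}.
\]
By Schur's test its operator norm is at most $C\epsilon/\ell$. We add the second term of Eq.~\eqref{defect} to it and call the sum $r'$. Thus $\|r'\|_\infty\le C\epsilon/\ell$.

(iv) There remain the layer term and $-\gamma g\phi$, both off-diagonal. Let $r_n$ be their part with $X+\xi\in I_n$. It is supported where $x$ and $x'$ are both within $2\ell$ of $I_n$ and at least one is outside $I_n$. It is bounded by $C\epsilon\ell^{-2}D_n(s)$, because $\gamma\le\ell^{-2}$ and $|x_n|\ell^3\le C$. Since $\int_{|s|\le3\epsilon}D_n^2\,\dd s\le C\min(\epsilon,|x_n|^{-1/3})$,
\begin{equation}
\|r_n\|_2\le C(\epsilon/\ell)^{3/2}\min\big\{1,(\epsilon^3|x_n|)^{-1/6}\big\}.\label{rn}
\end{equation}
The enlarged bins have bounded overlap. Any partial sum of the $r_n$ therefore has operator norm at most $C\max\|r_n\|_2$, and squared Hilbert--Schmidt norm at most $C\sum\|r_n\|_2^2$.

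Put $r=r'+\sum_nr_n$. The Hilbert--Schmidt norms of its parts are bounded by a fixed power of $R$, so Eq.~\eqref{offdiag} applies to them. We now test the equation $\partial_t\rho=\cG_t\rho+\sigma_t$ against $\Phi+\phi$. This is legitimate by mollification, since $\Phi+\phi$ has bounded support in $X$, decays rapidly in $s$, and has a square-integrable image under $\partial_t+\cG_t$. For bounded $\mathcal N$ we obtain
\begin{equation}
\langle\Phi_\tau,\rho_\tau\rangle=\langle\Phi_0,\rho_0\rangle+\int_0^\tau\big[\langle\Phi_t,\sigma_t\rangle+\langle r_t,\rho_t\rangle\big]\dd t+O(1/M)+o(1).\label{dual}
\end{equation}

The operator $\Phi_t/A_t$ is an average of Weyl operators $e^{i(k\hat x+k'\hat p)/R}$ over a complex measure of total mass one, which does not depend on $\epsilon$ or $\gamma$. These Weyl operators act asymptotically as the identity on wave packets that have a bounded center and a width much larger than $1/R$. All the initial states and sources used below are mixtures of such packets. For them $\langle\Phi_t,\cdot\rangle$ may be replaced by $A_t\Tr$.

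Suppose now that the $r$ term in Eq.~\eqref{dual} tends to zero for each fixed $y$. At $y=0$, trace conservation and Eq.~\eqref{dual} give $\Tr[(1-\Phi_\tau)\rho_\tau]=O(1/M)+o(1)$. The Weyl symbol of $1-\Phi_\tau$ is nonnegative and varies on the scale $R$, so $1-\Phi_\tau\ge-CR^{-2}$ by the sharp G\aa rding inequality \cite{Zworski}. In our applications $\rho_\tau$, as a function of $y$, is the Fourier transform of a positive operator-valued measure. The estimate at $y=0$ therefore extends to all $y$. Letting $M\to\infty$ we conclude that
\begin{equation}
\Tr\rho_\tau=A_0\Tr\rho_0+\int_0^\tau A_t\Tr\sigma_t\,\dd t+o(1).\label{homog}
\end{equation}

The initial state has the required form. Let $f_n=\epsilon^{-1/2}\mathbf 1_{I_n}$ and $w_n=\langle f_n|\rho^{ini}|f_n\rangle$. The projector $\sum_n|f_n\rangle\langle f_n|$ converges strongly to the identity, so
\begin{equation}
\Big\|\cP\rho^{ini}-\sum_nw_n|f_n\rangle\langle f_n|\Big\|_1\to0,\qquad
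\sum_nw_n\delta_{x_n}\to\varrho(x)\,\dd x\ \text{ weakly}.\label{init}
\end{equation}
The width of $f_n$ is $\epsilon=\gamma/R\gg1/R$.

By passing to subsequences we may assume that either $\kappa\ge\epsilon^{-1/10}$ or $\kappa\le\epsilon^{-1/10}$ throughout. In the first case we apply the above to the full solution of Eq.~\eqref{master}. By Eqs.~\eqref{offdiag} and \eqref{rn}, the $r$ term is at most
\[
C(\epsilon/\ell)^{3/2}\sqrt{\Lambda/\gamma}=C\max\big(\sqrt{\Lambda/\gamma},\sqrt{\Lambda/\kappa}\big).
\]
This tends to zero, because $\Lambda/\gamma\to0$ by assumption and because $\gamma\le\epsilon^{-6}$ gives $\Lambda\le7\ln(1/\epsilon)$. Equation~\eqref{homog} then gives $\langle e^{iyW/R}\rangle\to A_0$, which is Eq.~\eqref{resB} for $\kappa_*=\infty$. The limit law has no atom, so Eq.~\eqref{resA} follows.

\medskip\noindent\emph{Step 4: the frozen part.} From now on $\kappa\le\epsilon^{-1/10}$. Then $\ell=\gamma^{-1/2}$ and
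\[
L\equiv\epsilon/\ell=\epsilon^{-2}/\kappa\to\infty,\qquad L^3=\gamma/\kappa .
\]
In this step $\cG_t$ carries the unscaled $y$, and the estimates are uniform for bounded $y$. As in Refs.~\cite{Allcock,Mackrory}, we describe the trapped wave by an absorbing potential $-i\gamma Q$, where $Q=1-P_n$.

Put $\mu=(1-i)\sqrt\gamma$. Let $e_n^\pm$ be the two functions that equal $e^{-\mu\,\mathrm{dist}(x,I_n)}$ to the right and to the left of $I_n$, respectively, and vanish elsewhere. For odd $j\le N$ solve $k_j\epsilon=j\pi-2\arctan(k_j/\mu)$ by iteration. This gives
\[
k_j=\frac{j\pi}\epsilon\Big[1-\frac{1+i}L+O(L^{-2})\Big],\qquad
E_j\equiv\frac{k_j^2}2,\qquad\mathrm{Im}\,E_j=-\pi^2j^2\kappa\,[1+O(1/L)].
\]
Let $\psi_j=\sqrt{2/\epsilon}\cos k_j(x-x_n)$ in $I_n$, continued outside by a multiple of $e_n^++e_n^-$ so as to be continuous. The equation for $k_j$ says that $k_j\tan(k_j\epsilon/2)=\mu$, so $\psi_j'$ is continuous too. The value at the edges is $O(\epsilon^{-1/2}L^{-1})$, and hence $\|Q\psi_j\|=O(L^{-3/2})$. Because $\mu^2=-2i\gamma$,
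\[
\big(\tfrac12\hat p^2-i\gamma Q-E_j\big)\psi_j=-E_jQ\psi_j .
\]
The right-hand side has norm $O(\epsilon^{-2}L^{-3/2})=O(\epsilon\kappa^{3/2})=o(1)$.

The $\psi_j$ approach the Dirichlet modes of the bin. The coefficients $c_j$ of $f_n$ in those modes satisfy $c_j^2=8/(\pi j)^2$. Let $\psi_{n,t}=\sum_{j\le N}c_je^{-iE_jt}\psi_j$, and let $S_N$ be the series $S$ truncated at $N$. Uniformly on $[0,\tau]$,
\begin{equation}
\|\psi_{n,t}\|^2=S_N(\kappa t)+o(1),\qquad
2\gamma\|Q\psi_{n,t}\|^2=-\partial_t\|\psi_{n,t}\|^2+o(1).\label{norms}
\end{equation}
With $W_n(t)=\lambda_t^2/2-\lambda_tx_n$, define
\begin{align}
\rho_t^{fr}&=\sum_{|x_n|\le K}w_ne^{iyW_n(t)}\,|\psi_{n,t}\rangle\langle\psi_{n,t}|,\\
\sigma_t&=\gamma\sum_{|x_n|\le K}w_ne^{iyW_n(t)}\,(1+\cP)\,|Q\psi_{n,t}\rangle\langle Q\psi_{n,t}| .\label{source}
\end{align}

We claim that $\cG_t\rho^{fr}-\partial_t\rho^{fr}=\sigma_t+o(1)$ in trace norm. The full potential varies by $O(\epsilon)$ across each packet, so its commutator with the packet is $O(\epsilon)$. The counting term equals $iya_t(x_n)=iy\dot W_n$ up to $O(L^{-3/2}+1/\gamma)$. The absorbing potential damps the kernel at the rate $\gamma[Q(x)+Q(x')]$, whereas $\cG_t$ damps it at the rate $\gamma g$. The difference vanishes unless both points are outside $I_n$, where it equals $\gamma(2-g)$. This difference is Eq.~\eqref{source}, which proves the claim.

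Let $\rho^{esc}$ solve $\partial_t\rho^{esc}=\cG_t\rho^{esc}+\sigma_t$ with $\rho^{esc}_0=0$. By Eq.~\eqref{norms} its $\mathcal N$ is bounded. Contraction in trace norm and Eq.~\eqref{init} give
\begin{equation}
\lim_{N,K\to\infty}\limsup\,\|\rho_\tau-\rho^{fr}_\tau-\rho^{esc}_\tau\|_1=0.\label{split}
\end{equation}
Each term of $\sigma_t$ is a positive operator times $e^{iyW_n}$. Hence $\rho^{esc}_\tau$ is the Fourier transform of a positive operator-valued measure.

Integrate Eq.~\eqref{split} against the Fourier transform of a function $f\ge0$ for which that transform is continuous with compact support. The escaped part contributes a nonnegative amount, so
\begin{equation}
\liminf\,\langle f(W)\rangle\ge S(\kappa_*\tau)\int f\big(\tfrac12\lambda_\tau^2-\lambda_\tau x\big)\varrho(x)\,\dd x .\label{lower}
\end{equation}
Such functions are dense among the nonnegative continuous functions that vanish at infinity, so Eq.~\eqref{lower} holds for all of these. If $\kappa_*=0$, the measure on the right has mass one. Then $W$ converges in law to that measure and $W/R\to0$, which proves the theorem in this case.

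\medskip\noindent\emph{Step 5: the escaped part is not trapped again.} Let $\kappa_*>0$, so that $\Lambda=O(\ln\epsilon^{-1})$, and return to $y/R$. We show that the $r$ term of Eq.~\eqref{dual} tends to zero for $\rho^{esc}$.

By Eq.~\eqref{offdiag}, $r'$ contributes $O(\epsilon\sqrt\Lambda)$. By Eqs.~\eqref{offdiag} and \eqref{rn}, the bins with $|x_n|>\epsilon^{-4}$ contribute $O(\epsilon^{1/6}\sqrt{\Lambda/\kappa})$. There are $O(\epsilon^{-5})$ remaining bins, and the sum $r^{in}$ of their $r_n$ satisfies
\begin{equation}
\|r^{in}\|_2\le C\epsilon^{-5/2}\sqrt{\gamma/\kappa}.\label{rin}
\end{equation}
To deal with $r^{in}$ we prove the much smaller dissipation bound
\begin{equation}
\gamma\int_0^\tau\|\cQ\rho^{esc}_t\|_2^2\,\dd t\le C\kappa^2\Lambda/\gamma.\label{small}
\end{equation}

Write $Q\psi_{n,t}=\alpha_t(e_n^++e_n^-)$. Then $|\alpha|+\epsilon^2|\dot\alpha|\le C\epsilon^{-1/2}L^{-1}$, and
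\[
\sigma_t=\sum_{n,\pm}w_n\,\eta_n(t)\sqrt\gamma\,|e_n^\pm\rangle\langle e_n^\pm|+\sigma_t',\qquad
\eta_n=2\sqrt\gamma\,|\alpha_t|^2e^{iyW_n/R}.
\]
Here $|\eta_n|+\epsilon^2|\dot\eta_n|\le C\kappa$, and $\sigma'$ is off-diagonal with $\|\sigma'\|_2\le C\kappa$.

A second corrector removes the diagonal part of this source. Near the right edge of $I_n$ use $\hat X=\sqrt\gamma\,[X-(n+1)\epsilon]$ and $\hat s=\sqrt\gamma\,s$. The kernel of $|e_n^+\rangle\langle e_n^+|$ is $e^{-2\hat X+i\hat s}$ for $\hat X>|\hat s|/2$ and zero otherwise. Define the smooth kernel
\[
Z_n^+=\frac1{2\sqrt\gamma}\,e^{-2\hat X}\big(e^{i\hat s}-1\big)\,h\big(2-\gamma^2|\hat s|\big)\,h\big(2-4\hat X/|\hat s|\big),
\]
and let $Z_n^-$ be its mirror image at the left edge. We have $\|Z_n^\pm\|_2\le C/\gamma$.

The difference $i\partial_X\partial_sZ_n^+-\sqrt\gamma\,|e_n^+\rangle\langle e_n^+|$ vanishes outside two regions. The first is the wedge $|\hat s|/4\le\hat X\le|\hat s|/2$ with $|\hat s|\ge\gamma^{-2}$. There the edge separates $x$ from $x'$, and the difference is bounded by $C\sqrt\gamma\,(1+1/|\hat s|)e^{-|\hat s|/2}$. Its Hilbert--Schmidt norm on the wedge is $O(\sqrt\Lambda)$. The second is the strip $|\hat s|\le2\gamma^{-2}$ with $\hat X>|\hat s|/2$. There the difference is bounded by $C\sqrt\gamma\,e^{-2\hat X}$, and its norm is $O(1/\gamma)$.

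Consequently $\tilde\rho=\rho^{esc}+\sum_{n,\pm}w_n\eta_nZ_n^\pm$ satisfies
\[
\partial_t\tilde\rho=\cG_t\tilde\rho+F_1+F_2,\qquad\|\tilde\rho_0\|_2\le C\kappa/\gamma .
\]
The off-diagonal source $F_1$ collects $\sigma'$, the wedge terms and the terms $\gamma gZ$. Since $\sum w_n\le1$, we have $\|F_1\|_2\le C\kappa\sqrt\Lambda$. The source $F_2$ collects the strip terms, the terms with $\dot\eta_n$, and the potential and counting terms acting on $Z$. It obeys $\|F_2\|_2\le C\kappa\epsilon^{-2}/\gamma\le C\kappa/\sqrt\gamma$.

Because $\mathrm{Re}\,\Tr(\tilde\rho^\dagger\cG_t\tilde\rho)\le-\gamma\|\cQ\tilde\rho\|_2^2$, Young's inequality gives
\[
\partial_t\|\tilde\rho\|_2^2+\gamma\|\cQ\tilde\rho\|_2^2\le\gamma^{-1}\|F_1\|_2^2+\|F_2\|_2^2+\|\tilde\rho\|_2^2 .
\]
Gr\"onwall's lemma yields the bound \eqref{small} for $\tilde\rho$. It also holds for $\rho^{esc}$, since $\|\tilde\rho-\rho^{esc}\|_2\le C\kappa/\gamma$.

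By Eqs.~\eqref{rin} and \eqref{small}, $r^{in}$ contributes at most
\[
C\epsilon^{-5/2}\sqrt{\kappa\Lambda/\gamma}=C\epsilon^{1/2}\kappa^{3/2}\sqrt\Lambda\to0 .
\]
The packets in $\sigma_t$ have width $\gamma^{-1/2}\gg1/R$, so Eq.~\eqref{homog} holds for $\rho^{esc}$. We insert Eq.~\eqref{norms}, integrate by parts, and add the frozen part. This gives
\[
\Tr\big(\rho^{fr}_\tau+\rho^{esc}_\tau\big)=\Big(\sum_{|x_n|\le K}w_n\Big)\Big[A_0S_N(0)+\int_0^\tau\dot A_t\,S_N(\kappa t)\,\dd t\Big]+o(1).
\]
With Eq.~\eqref{split}, letting $N,K\to\infty$ proves Eq.~\eqref{resB}.

Finally, consider any subsequential limit of the law of $W$ on functions vanishing at infinity. Its mass is at most the atom $S(\kappa_*\tau)$ of the limit law of $W/R$. By Eq.~\eqref{lower} it dominates a measure with exactly that mass, so the two measures coincide. This is Eq.~\eqref{resA}, and the theorem is proved.

\runin{Consequence and extension}Take $V=0$ and the thermal state, for which $\varrho(x)\propto e^{-x^2\tanh(\beta/2)}$. The integral in Eq.~\eqref{resA} is then the average over a Gaussian of mean $\lambda_\tau^2/2$ and variance $\tfrac12\lambda_\tau^2\coth(\beta/2)$. This is the distribution of Li and Wang. It carries the weight $S(\kappa_*\tau)$, so it is the limit of the measured distribution exactly when $\kappa_*=0$. In ordinary units the condition reads
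\begin{equation}
\frac1\gamma\ll\frac{m^3\epsilon^6}{\hbar^3\tau^2}.
\end{equation}
This is far stronger than the condition $1/\gamma\ll m\epsilon^2/\hbar$, which says that a wave packet spreads over less than a bin between measurements. For $\gamma=\epsilon^{-\alpha}$ the limit is Gaussian if $\alpha>6$, Cauchy if $0<\alpha<6$, and a mixture of both scales if $\alpha=6$.

When $\kappa\to\infty$, the ratio $W/\Gamma$ converges in law to the standard Cauchy density $1/[\pi(1+x^2)]$, with
\begin{equation}
\Gamma=\frac{\hbar\omega\gamma}\epsilon\int_0^\tau\Big|\int_t^\tau\dot\lambda_{t'}\sin\omega(t'-t)\,\dd t'\Big|\,\dd t .
\end{equation}
For pulling at a constant speed $v_0$ this is $\Gamma=(\hbar\gamma v_0/\epsilon)(\tau-\omega^{-1}\sin\omega\tau)$. The width does not depend on the initial state or on $V$. In this regime algebraic tails of the kind found by Chernyak and Mukamel take over the whole distribution. Unlike the Gaussian, which depends only on $\lambda_\tau$, the Cauchy law depends on the entire protocol.

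If $\kappa_*>0$, Eq.~\eqref{resB} shows that $\Pr(W<-R)$ stays bounded away from zero. Hence $\langle e^{-\beta W}\rangle\to\infty$ for every $\beta>0$, and the recovery of the JE at high temperature does not survive in this limit. If $\kappa_*=0$, Fatou's lemma gives, for $V=0$ and the thermal state,
\begin{equation}
\liminf\,\langle e^{-\beta W}\rangle\ge\exp\Big[\frac{\beta\lambda_\tau^2}2\Big(\frac\beta2\coth\frac\beta2-1\Big)\Big],
\end{equation}
while $\Delta F=0$. The violation computed in Ref.~\cite{LiWang} is therefore a lower bound in every regime. We do not claim equality, since convergence in law does not control the tails.

Two extensions remain open. References \cite{LiWang,Venkatesh} use equally spaced measurements, and our theorem does not cover that choice. With equal spacing the corrector has additional resonances at velocities equal to a rational number of bins per step, which the Poisson times remove. We have also not treated coupling to a heat bath.

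\runin{Summary}We have derived the continuous limit of the power-based work distribution for a dragged oscillator under Poisson-timed projective measurements, without any continuation to imaginary time. A fraction $S(\kappa\tau)$ of the histories gives the frozen value of the work, which is Gaussian for the thermal harmonic model. The remaining fraction gives an explicit mixture of Cauchy laws on the scale $\gamma/\epsilon$. The Gaussian and algebraic predictions in the literature thus describe opposite sides of a crossover at $\gamma\sim\epsilon^{-6}$.

\begin{thebibliography}{99}
\bibitem{Jarzynski} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{Hummer} G. Hummer and A. Szabo, Acc. Chem. Res. \textbf{38}, 504 (2005).
\bibitem{Talkner} P. Talkner, E. Lutz, and P. H\"anggi, Phys. Rev. E \textbf{75}, 050102 (2007).
\bibitem{Chernyak} V. Chernyak and S. Mukamel, Phys. Rev. Lett. \textbf{93}, 048302 (2004).
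\bibitem{LiWang} H. Li and J.-S. Wang, \emph{Work distribution under continuous quantum histories}, arXiv:1304.6286.
\bibitem{Venkatesh} B. P. Venkatesh, G. Watanabe, and P. Talkner, New J. Phys. \textbf{17}, 075018 (2015).
\bibitem{Misra} B. Misra and E. C. G. Sudarshan, J. Math. Phys. \textbf{18}, 756 (1977).
\bibitem{Facchi01} P. Facchi, S. Pascazio, A. Scardicchio, and L. S. Schulman, \emph{Zeno dynamics yields ordinary constraints}, arXiv:quant-ph/0101037.
\bibitem{Facchi04} P. Facchi, G. Marmo, S. Pascazio, A. Scardicchio, and E. C. G. Sudarshan, \emph{Zeno dynamics and constraints}, arXiv:quant-ph/0310045.
\bibitem{Allcock} G. R. Allcock, Ann. Phys. (N.Y.) \textbf{53}, 286 (1969).
\bibitem{Schulman} L. S. Schulman, \emph{Limits of fractality: Zeno boxes and relativistic particles}, arXiv:quant-ph/0109149.
\bibitem{Halliwell} J. J. Halliwell and J. M. Yearsley, \emph{On the relationship between complex potentials and strings of projection operators}, arXiv:1006.4788.
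\bibitem{Mackrory} J. B. Mackrory, K. Jacobs, and D. A. Steck, \emph{Reflection of a particle from a quantum measurement}, arXiv:1009.4968.
\bibitem{Kusnezov} D. Kusnezov, A. Bulgac, and G. Do Dang, Phys. Rev. Lett. \textbf{82}, 1136 (1999); E. Lutz, Phys. Rev. Lett. \textbf{86}, 2208 (2001).
\bibitem{Evans} L. C. Evans, Proc. R. Soc. Edinburgh A \textbf{111}, 359 (1989).
\bibitem{RicardXu} \'E. Ricard and Q. Xu, Ann. Probab. \textbf{44}, 867 (2016).
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012), Chap. 4.
\end{thebibliography}

\end{document}
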